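\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vN}{\mathbf{N}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tor}{\mathbb{T}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
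\newcommand{\D}{\mathrm{d}}
\newcommand{\pt}{\partial_t}
\newcommand{\Tm}{T_{\rm max}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Stability for the Navier--Stokes--Fourier system\\ from one linear estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the stability theorem of Feireisl and Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a for strong solutions of the Navier--Stokes--Fourier system. A single linear Gronwall inequality replaces the Nash type regularity criterion behind the original proof. The construction of statistical solutions follows as a corollary.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this note is to prove by elementary means that strong solutions of the equations of a viscous, heat conducting gas are stable throughout their interval of existence. This interval need not be infinite; see the recent construction of imploding solutions in $\R^3$ by Gu and Huang \cite{GH}. A theory of flows with random data therefore has to describe how the life span varies with the data.

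Feireisl and Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a \cite[Theorem 2.1]{FL} showed that the life span is lower semicontinuous, and that the solution depends continuously on the data in a weak-(*) sense. They based their theory of statistical solutions on this result. The same argument was used for Dirichlet boundary conditions in \cite{FLSY}. Direct estimates of the difference of two solutions are also available, see Bella et al.\ \cite{BFJN} for barotropic fluids and \cite[Proposition 4.7]{GH} for the full system. They require the reference solution to be smoother than its perturbation, and so they do not give the theorem of \cite{FL}.

We work on the flat torus $\Tor$. The density $\vr$, temperature $\vt$ and velocity $\vu$ obey the \emph{Navier--Stokes--Fourier} (NSF) \emph{system}:

\begin{mdframed}
\begin{itemize}
\item {\bf Balance of mass, momentum and internal energy:}
\begin{align}
\pt \vr + \Div(\vr\vu) &= 0, \label{nsf1}\\
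\pt(\vr\vu) + \Div(\vr\vu\otimes\vu) + \nabla(\vr\vt) &= \Div\mathbb{S} + \vr\vg, \label{nsf2}\\
c_v\big(\pt(\vr\vt) + \Div(\vr\vt\vu)\big) - \kappa\Delta\vt &= \mathbb{S}:\nabla\vu - \vr\vt\Div\vu + \vr Q. \label{nsf3}
\end{align}
\item {\bf Viscous stress:}
\[
\mathbb{S} = \mu\Big(\nabla\vu + \nabla\vu^t - \tfrac23\Div\vu\,\mathbb{I}\Big) + \eta\Div\vu\,\mathbb{I}.
\]
\item {\bf Initial state:} $\quad\vU(0) = \vU_0 = (\vr_0,\vt_0,\vu_0)$, where $\vU = (\vr,\vt,\vu)$.
\end{itemize}
\end{mdframed}

Fix $3<q\le 6$. We write $\|\cdot\|_r$ and $\|\cdot\|_{k,r}$ for the norms of $L^r(\Tor)$ and $W^{k,r}(\Tor)$, and $\int$ for the integral over $\Tor$. The \emph{data} $D = (\vU_0;\vg,Q;c_v,\mu,\eta,\kappa)$ belong to the Banach space $D_{X,F,P} = X\times F\times P$, where
\begin{align*}
X &= W^{1,q}\times W^{2,2}\times W^{2,2}, \qquad P = \R^4,\\
F &= BC([0,\infty);L^2)\cap L^2(0,\infty;L^q)\cap W^{1,2}(0,\infty;W^{-1,2}).
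\end{align*}
As in \cite{FL}, all data are assumed to be \emph{admissible}:
\[
\min\vr_0>0,\quad \min\vt_0>0,\quad Q\ge0,\quad c_v>1,\quad \mu>0,\quad \eta\ge0,\quad \kappa>0.
\]

\subsection{Local existence of strong solutions}

Put $\vv = (\vt,\vu)$ and
\begin{equation}\label{XT}
\|\vU\|_{X_T} = \operatorname*{ess\,sup}_{(0,T)}\Big(\|\vU\|_X + \|\pt\vr\|_q + \|\pt\vv\|_2\Big) + \Big(\int_0^T \big(\|\vv\|_{2,q}^2 + \|\pt\vv\|_{1,2}^2\big)\,\D t\Big)^{1/2}.
\end{equation}
The \emph{trajectory space} $X_T$ consists of those $\vU\in C([0,T];X)$ for which $\pt\vr\in C([0,T];L^q)$ and this norm is finite. A \emph{strong solution} in $[0,T]$ is a solution $\vU\in X_T$ with $\vr>0$ and $\vt>0$. \emph{Weak-(*) convergence in} $X_T$ means that each of the five quantities in \eqref{XT} converges weakly-(*) in the corresponding $L^\infty$ or $L^2$ space in time.

The following result is due to Cho and Kim \cite[Theorem 1]{CK}. We take it in the periodic form recorded in \cite[Theorem 1.1]{FL}.

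\begin{Theorem}[{\bf Local existence}]\label{T:loc}
For any admissible data there is a strong solution in $[0,T]$ for some $T>0$. Two strong solutions with the same data agree on their common interval of existence.
\end{Theorem}

This defines the maximal solution $\vU[D]$ and its life span $\Tm[D]\in(0,\infty]$, which are the objects in the stability theorem. It is the only result on the NSF system that we use. We need no lower bound on the existence time, and no information on how the solution depends on $D$.

\subsection{Conditional regularity}

The difficult part of the proof in \cite{FL} is the theorem of Feireisl, Wen and Zhu \cite{FWZ}, which confirms a conjecture of Nash: the norm \eqref{XT} is controlled by the data and by $\sup(\vr+\vt)$. Later criteria \cite{ABCF,BFM} also allow a bound on $|\vu|$. They still have to recover all derivatives from the amplitude of the solution, through several layers of estimates.

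For stability, none of this is necessary. One may assume a bound on \emph{any} norm that is compact with respect to $X_T$, and it pays to choose a strong one. We use
\begin{equation}\label{ctrl}
[\vU]_T = \sup_{[0,T]}\|\vU\|_Y + \Big(\int_0^T\|\nabla\vv\|_\infty^2\,\D t\Big)^{1/2},\qquad \|\vU\|_Y = \|\vU\|_\infty + \|\nabla\vv\|_4.
\end{equation}
Once $[\vU]_T$ is bounded and $\vr$ is bounded below, the quantity $\|\nabla\vr\|_q^2 + \int\vr|\pt\vv|^2$ obeys a \emph{linear} differential inequality, and this one inequality controls all of \eqref{XT}.

\subsection{Data dependence and statistical solutions}

In Section \ref{S:stab} we prove that $D_n\to D$ implies $\liminf\Tm[D_n]\ge\Tm[D]$, and that $\vU[D_n]\to\vU[D]$ weakly-(*) in $X_T$ for every $T<\Tm[D]$. The initial state, the forces and the coefficients all vary, and weak convergence of the data is enough. Section \ref{S:stat} deduces the existence of statistical solutions.

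The combination of a stopping time with compactness comes from \cite{FL}. The role of a compact control functional is made explicit by Abbatiello et al.\ \cite{ABCF}. Differentiating the parabolic equations in time and estimating $\nabla\vr$ in $L^q$ are standard devices, used in \cite{CK}. Continuation criteria involving gradients are also known, see Fan, Jiang and Ou \cite{FJO}, and Huang and Li \cite{HL}, whose criterion involves the gradients of both velocity and temperature. Our contribution is the choice \eqref{ctrl} and the resulting short estimate, which is uniform in the forces and coefficients. We neither use nor reprove the criterion of \cite{FWZ}.

\section{Stability}\label{S:stab}

Given \eqref{nsf1}, equations \eqref{nsf2} and \eqref{nsf3} form one parabolic system
\begin{equation}\label{par}
\vr\,\pt\vv + \A\vv = \vh,\qquad \vh = \vr\vf - \big(0,\nabla(\vr\vt)\big) + \vN,
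\end{equation}
where
\[
\A\vv = \Big(-\frac{\kappa}{c_v}\Delta\vt,\,-\Div\mathbb{S}\Big),\quad
\vf = \Big(\frac{Q}{c_v},\,\vg\Big),\quad
\vN = -\vr(\vu\cdot\nabla)\vv + \frac1{c_v}\big(\mathbb{S}:\nabla\vu - \vr\vt\Div\vu,\,0\big).
\]
Throughout, $\vw = \pt\vv$. The following pointwise bounds are immediate, with constants depending only on upper bounds for $|\vU|$, $\mu$ and $\eta$:
\begin{gather}
|\pt\vr|\lesssim|\nabla\vr| + |\nabla\vv|,\qquad |\vh|\lesssim 1 + |\vf| + |\nabla\vr| + |\nabla\vv|^2, \label{pw1}\\
|\Div\mathbb{S}|\lesssim|\vw| + |\vf| + |\nabla\vr| + |\nabla\vv|, \label{pw2}\\
|\pt\vN|\lesssim(1+|\nabla\vv|)\big(|\pt\vr| + |\vw| + |\nabla\vw|\big). \label{pw3}
\end{gather}
We also need three standard facts.

\begin{itemize}
\item {\bf Ellipticity.} We have $\Div\mathbb{S} = \mu\Delta\vu + \nu\nabla\Div\vu$ with $\nu = \mu/3+\eta$. Hence $\mu\Delta\vu = \big(\mathbb{I} - \frac{\nu}{\mu+\nu}\nabla\Delta^{-1}\Div\big)\Div\mathbb{S}$. Put $m = \min\{\mu,\kappa/c_v\}$. Integration by parts and the Calder\'on--Zygmund inequality give, for $r\in\{2,q\}$,
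\begin{equation}\label{ell}
\langle\A\vv,\vv\rangle\ge m\|\nabla\vv\|_2^2,\qquad
\|\nabla^2\vu\|_r\le\frac{C_r}{m}\|\Div\mathbb{S}\|_r,\qquad
\|\nabla^2\vv\|_r\le\frac{C_r}{m}\|\A\vv\|_r.
\end{equation}

\item {\bf Products.} Since $W^{1,2}\subset L^6$ and $q>3$, we have $L^{6/5}\subset W^{-1,2}$ and
\begin{equation}\label{mult}
\|az\|_{1,2}\le C\|a\|_{1,q}\|z\|_{1,2}.
\end{equation}
By duality, multiplication by $a\in W^{1,q}$ is also bounded on $W^{-1,2}$.

\item {\bf Compactness.} The space $X$ is reflexive and compactly embedded in $Y = C\times W^{1,4}\times W^{1,4}$, and $Y\subset L^2$. By the Arzel\`a--Ascoli theorem, a family bounded in $L^\infty(0,T;X)\cap W^{1,\infty}(0,T;L^2)$ is precompact in $C([0,T];Y)$. Each of its members takes values in $X$ at every $t\in[0,T]$.
\end{itemize}

\subsection{Two differential relations}

Relations \eqref{dR} and \eqref{dw} below are what one gets by differentiating \eqref{nsf1} in $x$ and \eqref{par} in $t$. Their routine justification also gives continuity in time, which we will use both to prolong solutions and to identify limits.

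\begin{Lemma}\label{L:reg}
Let $\vU$ solve the NSF system a.e.\ in $(0,T)\times\Tor$, with $\|\vU\|_{X_T}<\infty$, $\inf\vr>0$ and $\inf\vt>0$. Then $\vU$ is a strong solution in $[0,T]$, and $\vw\in C([0,T];L^2)$. The functions $R = (1+\|\nabla\vr\|_q^q)^{1/q}$ and $\int\vr|\vw|^2$ are absolutely continuous in $[0,T]$, and
\begin{gather}
R'\le C\big(\|\nabla\vu\|_\infty R + \|\vr\|_\infty\|\nabla^2\vu\|_q\big), \label{dR}\\
\frac{\D}{\D t}\int\vr|\vw|^2 + 2\langle\A\vw,\vw\rangle = 2\langle\pt\vh,\vw\rangle - \int\vr\vu\cdot\nabla|\vw|^2, \label{dw}
\end{gather}
where $C$ depends only on $q$.
\end{Lemma}

\begin{proof}
Note that $\vU\in C([0,T];Y)$ and $\vv\in L^2(0,T;W^{1,\infty})$.

{\bf Step 1:} The gradient $\vz = \nabla\vr$ satisfies
\begin{equation}\label{tr}
\pt z_i + \Div(z_i\vu) = k_i,\qquad k_i = -\nabla\vr\cdot\partial_i\vu - \vr\,\partial_i\Div\vu\in L^2(0,T;L^q).
\end{equation}
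Its spatial mollifications $\vz^\ep$ are Lipschitz and solve the same equation with right-hand sides $\vk^\ep$. By Friedrichs' commutator lemma \cite[Lemma II.1]{DL}, $\vk^\ep\to\vk$ in $L^1(0,T;L^q)$. Every Lipschitz solution of the linear equation in \eqref{tr} satisfies
\begin{equation}\label{trq}
\frac{\D}{\D t}\int|\vz|^q = q\int|\vz|^{q-2}\vz\cdot\vk - (q-1)\int|\vz|^q\Div\vu.
\end{equation}
Applied to $\vz^\ep-\vz^{\ep'}$, this identity and Gronwall's lemma show that $\vz^\ep$ is Cauchy in $C([0,T];L^q)$. Thus $\vr\in C([0,T];W^{1,q})$, and \eqref{trq} holds for $\vz = \nabla\vr$. H\"older's inequality then gives $R'\le\|\vk\|_q + \|\Div\vu\|_\infty R$, which implies \eqref{dR}.

{\bf Step 2:} We use the product rule
\[
\pt(az) = z\,\pt a + a\,\pt z\in L^2(0,T;W^{-1,2}).
\]
It holds for $a\in L^\infty(0,T;W^{1,q})\cap W^{1,\infty}(0,T;L^q)$ and $z\in L^2(0,T;L^2)\cap W^{1,2}(0,T;W^{-1,2})$, as one sees by mollifying $z$ in time and using \eqref{mult}. In particular, $\pt(\vr\vf)\in L^2(0,T;W^{-1,2})$. Moreover $\pt(\vr\vt)\in L^\infty(0,T;L^2)$. Since $\nabla\vv\in L^\infty(0,T;L^3)$, \eqref{pw3} gives $\pt\vN\in L^2(0,T;L^{6/5})$. Therefore
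\[
\pt(\vr\vw) = \pt\vh - \A\vw\in L^2(0,T;W^{-1,2}).
\]
By \eqref{mult} and the product rule, $\vy = \sqrt\vr\,\vw = \vr^{-1/2}(\vr\vw)$ belongs to $L^2(0,T;W^{1,2})$ and $\pt\vy$ to $L^2(0,T;W^{-1,2})$. For such functions the Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Te} gives $\vy\in C([0,T];L^2)$ and
\[
\frac{\D}{\D t}\|\vy\|_2^2 = 2\langle\pt\vy,\vy\rangle = 2\langle\pt(\vr\vw),\vw\rangle - \int\pt\vr\,|\vw|^2.
\]
Substituting \eqref{nsf1} and integrating by parts, we get \eqref{dw}.

{\bf Step 3:} Both $\vh$ and $\vr\vw$ now belong to $C([0,T];L^2)$, hence so does $\A\vv$. By \eqref{ell}, $\vv\in C([0,T];W^{2,2})$. Finally, $\pt\vr = -\Div(\vr\vu)\in C([0,T];L^q)$ because $q\le6$.
\end{proof}

\subsection{The linear estimate}

\begin{Proposition}[{\bf A priori bound}]\label{P:est}
Let $\vU$ be a strong solution in $[0,T]$ with data $D$, and suppose that
\[
T + \|D\|_{D_{X,F,P}} + \mu^{-1} + \kappa^{-1} + \sup_{[0,T]\times\Tor}\vr^{-1} + [\vU]_T\le M.
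\]
Then $\|\vU\|_{X_T}\le C(M,q)$.
\end{Proposition}

\begin{proof}
In this proof the constants in $\lesssim$ depend only on $M$ and $q$. Set
\[
E = R^2 + \int\vr|\vw|^2,\qquad b = 1 + \|\nabla\vv\|_\infty + \|\vf\|_q + \|\pt\vf\|_{-1,2}.
\]
Then $R\ge1$, $R + \|\vw\|_2\lesssim\sqrt E$ and $\int_0^Tb^2\,\D t\lesssim1$. Since $\|\nabla\vv\|_4 + \|\vf\|_2\lesssim1$, the bounds \eqref{pw1} give
\begin{equation}\label{low}
\|\vr\|_{1,q} + \|\pt\vr\|_3 + \|\vh\|_2\lesssim R.
\end{equation}

{\bf Step 1:} By \eqref{pw2} and \eqref{ell}, $\|\nabla^2\vu\|_q\lesssim\|\vw\|_{1,2} + b + R$. Hence \eqref{dR} yields
\begin{equation}\label{E1}
(R^2)'\lesssim bE + \sqrt E\,\|\vw\|_{1,2}.
\end{equation}

{\bf Step 2:} The right-hand side of \eqref{dw} consists of five terms. By \eqref{pw3}, \eqref{mult} and \eqref{low},
\begin{align*}
\Big|\int\pt\vr\,\vf\cdot\vw\Big| &\le\|\pt\vr\|_3\|\vf\|_2\|\vw\|_6\lesssim R\,\|\vw\|_{1,2},\\
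\big|\langle\pt\vf,\vr\vw\rangle\big| &\le\|\pt\vf\|_{-1,2}\|\vr\vw\|_{1,2}\lesssim bR\,\|\vw\|_{1,2},\\
\Big|\int\pt(\vr\vt)\Div\pt\vu\Big| &\lesssim\big(R+\|\vw\|_2\big)\|\vw\|_{1,2},\\
\Big|\int\pt\vN\cdot\vw\Big| &\lesssim b\big(R+\|\vw\|_{1,2}\big)\|\vw\|_2,\\
\Big|\int\vr\vu\cdot\nabla|\vw|^2\Big| &\lesssim\|\vw\|_2\|\vw\|_{1,2}.
\end{align*}
Each of them is $\lesssim b\sqrt E\,\|\vw\|_{1,2}$. We add \eqref{dw} to \eqref{E1} and use the coercivity in \eqref{ell}, together with $\|\vw\|_2^2\lesssim E$ and $m^{-1}\lesssim1$. Young's inequality then gives
\begin{equation}\label{main}
\boxed{\;E' + m\|\vw\|_{1,2}^2\lesssim b^2E.\;}
\end{equation}
At $t=0$, \eqref{par} and \eqref{low} give $\|\vw(0)\|_2\lesssim\|\vv(0)\|_{2,2} + R(0)\lesssim1$. So $E(0)\lesssim1$, and by Gronwall's lemma
\[
\sup_{[0,T]}E + \int_0^T\|\vw\|_{1,2}^2\,\D t\lesssim1.
\]

{\bf Step 3:} The other norms in \eqref{XT} are read off from the equations. By \eqref{par}, \eqref{ell} and \eqref{low}, $\|\nabla^2\vv\|_2\lesssim\|\vw\|_2 + R\lesssim1$. Hence $\|\nabla\vv\|_q\lesssim1$, and \eqref{pw1} gives $\|\pt\vr\|_q\lesssim1$ and $\|\vh\|_q\lesssim b$. Using \eqref{ell} once more, we find $\|\nabla^2\vv\|_q\lesssim\|\vw\|_{1,2} + b$, which is bounded in $L^2(0,T)$.
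\end{proof}

\subsection{Stability with respect to the data}

Let $D_n$ and $D$ be admissible. We assume only that
\begin{equation}\label{weak}
(D_n)\ \mbox{is bounded in}\ D_{X,F,P},\qquad D_n\to D\ \mbox{in the sense of distributions},
\end{equation}
where the coefficients converge in $\R^4$. This holds in particular if $D_n\to D$ in $D_{X,F,P}$. It implies that $\vU_{0,n}\to\vU_0$ in $Y$, and that $\vf_n\to\vf$ weakly in $L^2((0,\infty)\times\Tor)$.

Write $\vU_n = \vU[D_n]$ and $\vU = \vU[D]$, and fix $0<T<\Tm[D]$. Choose $\delta>0$ so that $\vr,\vt\ge2\delta$ in $[0,T]\times\Tor$, and define
\[
\tau_n = \sup\Big\{t\in[0,T]\ \Big|\ t<\Tm[D_n],\ [\vU_n-\vU]_t\le\delta\Big\}.
\]
The function $t\mapsto[\vU_n-\vU]_t$ is continuous and nondecreasing, and it equals $\|\vU_{0,n}-\vU_0\|_Y$ at $t=0$. After discarding finitely many $n$, we therefore have $\tau_n>0$.

\medskip
{\bf Step 1: Uniform bounds.} In $[0,\tau_n)$ we have $\vr_n,\vt_n\ge\delta$ and $[\vU_n]_t\le[\vU]_T+\delta$. Proposition \ref{P:est} thus applies on each $[0,t]$ with $t<\tau_n$, with $M$ independent of $n$ and $t$. Letting $t\to\tau_n$, we obtain
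\begin{equation}\label{unif}
\sup_n\|\vU_n\|_{X_{\tau_n}}<\infty.
\end{equation}
By Lemma \ref{L:reg}, $\vU_n$ is a strong solution in the closed interval $[0,\tau_n]$. Theorem \ref{T:loc}, with initial state $\vU_n(\tau_n)$ and the forces shifted in time, prolongs it beyond $\tau_n$. Hence $\tau_n<\Tm[D_n]$, and by continuity
\begin{equation}\label{alt}
\mbox{either}\quad\tau_n = T\quad\mbox{or}\quad[\vU_n-\vU]_{\tau_n} = \delta.
\end{equation}

\medskip
{\bf Step 2: Compactness.} We claim that
\begin{equation}\label{claim}
[\vU_n-\vU]_{\tau_n}\to0.
\end{equation}
It suffices to prove this along a subsequence of any given subsequence. By \eqref{unif}, we may assume that $\tau_n\to\tau\in[0,T]$ and that the stopped solutions $t\mapsto\vU_n(\min\{t,\tau_n\})$ converge in $C([0,T];Y)$ to some $\vV$. Clearly $\vV(0) = \vU_0$.

Let $0<s<\tau$. By \eqref{unif}, $\|\vV\|_{X_s}<\infty$ and $\vU_n\to\vV$ weakly-(*) in $X_s$. We may pass to the limit in \eqref{nsf1} and \eqref{par} in $(0,s)\times\Tor$. Indeed, $\vU_n$ converges uniformly, $\nabla\vv_n$ converges strongly in $L^4$, and $\pt\vv_n$ and $\vf_n$ converge weakly in $L^2$. Thus $\vV$ solves the NSF system with data $D$, and its density and temperature are at least $\delta$. By Lemma \ref{L:reg} it is a strong solution, so $\vV = \vU$ in $[0,s]$ by uniqueness.

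The function $\vV-\vU\in C([0,T];Y)$ therefore vanishes in $[0,\tau]$, also if $\tau=0$. As $\tau_n\to\tau$, it follows that
\begin{equation}\label{Yconv}
\sup_{[0,\tau_n]}\|\vU_n-\vU\|_Y\le\sup_{[0,\tau_n]}\|\vU_n-\vV\|_Y + \sup_{[0,\tau_n]}\|\vV-\vU\|_Y\to0.
\end{equation}
Since $W^{2,q}$ is compactly embedded in $C^1$, for every $\ep>0$ we have
\[
\|\nabla(\vv_n-\vv)\|_\infty\le\ep\|\vv_n-\vv\|_{2,q} + C_\ep\|\vU_n-\vU\|_Y.
\]
Take the norm in $L^2(0,\tau_n)$, use \eqref{unif} and \eqref{Yconv}, and let first $n\to\infty$ and then $\ep\to0$. This proves \eqref{claim}.

\medskip
{\bf Step 3: Conclusion.} By \eqref{alt} and \eqref{claim}, $\tau_n = T$ for all large $n$. For these $n$ we have $\Tm[D_n]>T$. The sequence $\vU_n$ is bounded in $X_T$ by \eqref{unif} and converges uniformly to $\vU$ by \eqref{claim}, so it converges to $\vU$ weakly-(*) in $X_T$. Since $T<\Tm[D]$ was arbitrary, we have proved the following theorem, which contains \cite[Theorem 2.1]{FL}.

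\begin{mdframed}
\begin{Theorem}[{\bf Stability}]\label{T:stab}
Let $D_n$ and $D$ be admissible data such that $D_n\to D$ in $D_{X,F,P}$, or more generally such that \eqref{weak} holds. Then
\[
\liminf_{n\to\infty}\Tm[D_n]\ge\Tm[D],
\]
and, for every $0<T<\Tm[D]$,
\[
\vU[D_n]\to\vU[D]\quad\mbox{weakly-(*) in}\ X_T\ \mbox{and strongly in}\ C([0,T];Y).
\]
\end{Theorem}
\end{mdframed}

\section{Statistical solutions}\label{S:stat}

We check that Theorem \ref{T:stab} alone supports the construction in \cite[Section 3]{FL}, from which the definitions below are taken. Let $X^+$ be the set of states in $X$ with $\vr,\vt>0$, and put
\[
G(\vU) = \|\vU\|_X + \|\vr^{-1}\|_\infty + \|\vt^{-1}\|_\infty.
\]
Adjoin a point $\vU_\infty$ with $G(\vU_\infty) = \infty$. In $X^+_\infty = X^+\cup\{\vU_\infty\}$, the set $X^+$ is open and keeps its norm topology, while the sets $\{G>k\}$ form a base of neighbourhoods of $\vU_\infty$. Extend each solution by setting $\vU[D](t) = \vU_\infty$ for $t\ge\Tm[D]$.

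\begin{Corollary}\label{C:stat}
The extended solution $\vU[D](t)\in X^+_\infty$ is continuous in $t\ge0$ for each admissible $D$, and Borel measurable in $D$ for each $t\ge0$.
\end{Corollary}

\begin{proof}
For continuity we must show that $G(\vU[D](t))\to\infty$ as $t\nearrow\Tm[D]$ when $\Tm[D]<\infty$. If this fails, there are times $t_n\nearrow\Tm[D]$ such that $\vU[D](t_n)$ converges weakly in $X$ to an element of $X^+$. Let $D_n$ consist of the state $\vU[D](t_n)$, the forces shifted by $t_n$, and the original coefficients. These data satisfy \eqref{weak} with an admissible limit, yet $\Tm[D_n] = \Tm[D]-t_n\to0$. This contradicts Theorem \ref{T:stab}.

By the same theorem, the set $\{D\mid\Tm[D]>t\}$ is open among admissible data, and on this set $D\mapsto\vU[D](t)$ is continuous into $X$ with its weak topology. Closed balls are weakly closed and generate the Borel sets of the separable space $X$, so the map is Borel there. On the complement it is constant.
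\end{proof}

For a Borel probability measure $\mathcal V$ on admissible data, the \emph{statistical solution} $\mathcal M_t(\mathcal V)$ is the image of $\mathcal V$ under $D\mapsto\vU[D](t)$. It is well defined by Corollary \ref{C:stat}, and it is narrowly continuous in $t$ by dominated convergence.

Time independent forces $f = (\vg,Q)\in L^q$ are covered as well: one cuts them off for large times, which by uniqueness does not affect the solution at earlier times. Fix such an $f$ and coefficients $p\in P$. By uniqueness, the maps $\vU_0\mapsto\vU[\vU_0;f;p](t)$, with $\vU_\infty$ left fixed, form a semigroup on $X^+_\infty$. Taking image measures gives a narrowly continuous semigroup $\mathcal M^{f,p}_t$ of affine operators that map Dirac masses to Dirac masses. If $\mathcal V = \mathcal V_0\otimes\pi$, where $\mathcal V_0$ is the law of $\vU_0$ and $\pi$ is the law of $(f,p)$, then Fubini's theorem yields the representation obtained in \cite{FL}:
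\[
\mathcal M_t(\mathcal V) = \int_{F\times P}\mathcal M^{f,p}_t(\mathcal V_0)\,\D\pi(f,p).
\]

\end{document}
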